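\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ca}{C_{\mathrm a}^{\mathrm{hd}}}
\newcommand{\Ch}{C_{\mathrm h}^{\mathrm{hd}}}
\newcommand{\Cz}{C_{0}^{\mathrm{hd}}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\rr}{\mathsf r}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cI}{\mathcal I}
\title{Information Bounds for Half-Duplex Communication\\and a Golden-Ratio Separation from Classical Protocols}
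\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask how much a half-duplex channel can save over classical communication when a malicious adversary controls every round in which both players listen. Let $\varphi$ be the golden ratio and $\kappa=2\log_2\varphi=1.388\ldots$. For every $\varepsilon>0$ we construct total Boolean functions whose classical deterministic complexity is at least $\kappa-\varepsilon$ times their half-duplex complexity. The best previous asymptotic ratio was $\frac12\log_2 5=1.160\ldots$, and the covering arguments behind the earlier linear separations cannot pass $\log_2(5/2)=1.321\ldots$. Our lower bound also holds for zero-error information complexity, and for that measure the constant is optimal: every half-duplex protocol of depth $h$ has a classical simulation of information cost at most $\kappa h$. We also prove that equality has complexity $n\log_3 2+\frac12\log_3 n+O(1)$ against an honest adversary. This determines the gap between the two adversaries on equality up to an additive constant.
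\end{abstract}

\section{Introduction}
A half-duplex channel lets each of two players decide privately, round by round, whether to transmit a bit or to listen. A transmitted bit arrives only if the other player is listening. When both listen, the round is \emph{silent}, and an adversary decides what they hear. A \emph{malicious} adversary chooses the two bits freely, while an \emph{honest} one must make them equal. Neither player is told that the round was silent.

The model is due to Hoover, Impagliazzo, Mihajlin, and Smal~\cite{HIMS18}, who also studied the \emph{zero model}, where a silent round delivers $0$. Let $\Ca$, $\Ch$, $\Cz$ be the complexities in the malicious, honest, and zero models, and let $\CC$ be classical deterministic complexity. Then
\begin{equation}\label{eq:chain}
\tfrac12\CC(f)\le\Cz(f)\le\Ch(f)\le\Ca(f)\le\CC(f).
\end{equation}
Kuptsov~\cite{Kup26a} proved a rank bound that gives $\Ca(\EQ_n)=n+1$ for equality, a value found independently by Dektiarev~\cite{Dek26a}. He also separated the two adversaries linearly by means of an honest protocol for equality. His later paper~\cite{Kup26b} shows that the logarithm of the real rank of the communication matrix is a lower bound on $\Ca$.

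These results leave open how strict the last inequality in~\eqref{eq:chain} can be. Vereshchagin and Dektiarev~\cite{DV25} found a gap of one round for a total non-Boolean function. The Boolean case, the first question of~\cite{Kup26a}, was settled in~\cite{Kup26c} by functions with asymptotic ratio $\CC/\Ca$ at least $\frac14\log_2 17=1.021\ldots$. Dektiarev~\cite{Dek26b} raised this to $\frac12\log_2 5=1.160\ldots$, the best value known to us. Both proofs bound the fractional covering number from below, the second through a fooling set. That number never exceeds $(5/2)^{\Ca(f)}$; see \cite{HIMS18} and \cite[Lemma~2.3]{Kup26c}. Such proofs therefore cannot give a ratio above $\log_2(5/2)=1.321\ldots$.

We pass this barrier. Throughout the paper,
\[
\varphi=\frac{1+\sqrt5}2,\qquad \kappa=2\log_2\varphi=1.388\ldots,
\]
$\chi(f)$ is the least size of a partition of the inputs into monochromatic rectangles, and $\IC(f)$ is zero-error information complexity. For every $\varepsilon>0$ we give explicit total Boolean functions, of unbounded complexity and with input length $O_\varepsilon(\Ca(f))$, such that
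\begin{equation}\label{eq:intromain}
\CC(f)\ge\log_2\chi(f)\ge(\kappa-\varepsilon)\,\Ca(f),
\qquad
\IC(f)\ge(\kappa-\varepsilon)\,\Ca(f).
\end{equation}
The second inequality is best possible, because every total function satisfies
\begin{equation}\label{eq:introsim}
\Ca(f)\ge\IC(f)/\kappa.
\end{equation}

The starting point is that a listener chooses which bits to hear without revealing the choice, and a classical protocol must pay $\kappa$ bits per round to imitate this. The obstacle is totality: the output must not depend on bits invented by the adversary. We divide the rounds into blocks and feed one bit from each block into an unambiguous DNF with short terms. At most one term is satisfied, and the players check only the blocks of that term for silent rounds. A classical protocol, on the other hand, must resolve almost all blocks before it can reject.

For the honest adversary we answer the second question of~\cite{Kup26a} by showing that the equality protocol given there is within three rounds of optimal. Hence
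\begin{equation}\label{eq:introeq}
\Ca(\EQ_n)-\Ch(\EQ_n)=(1-\log_3 2)\,n-\tfrac12\log_3 n+O(1),
\end{equation}
where the previous estimate had error $O(\log n)$.

\section{Half-duplex protocols and information cost}
All functions $f:\mathcal X\times\mathcal Y\to Z$ are total, with finite domains. Logarithms without a base are binary. A half-duplex protocol of depth $h$ lasts $h$ rounds. In each round a player selects an action from $\{0,1,\rr\}$, meaning ``send $0$'', ``send $1$'', or ``receive'', as a function of the player's input and local history. A sender observes nothing. A receiver obtains the other player's bit if one is sent, and otherwise the bit supplied by the model. Both players must output $f(x,y)$ whatever the adversary does. As in~\cite{Kup26a}, the lower bounds allow an output to depend on the player's input, and the upper bounds do not use this freedom.

We write $H$ for entropy, $I$ for mutual information, and $H_2$ for the binary entropy function. The following notion, named in~\cite{PP16}, treats randomized protocols and rectangle partitions together.

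\begin{definition}\label{def:pseudo}
A \emph{pseudotranscript} for $f$ is a random variable $\Pi$ with finitely many values whose law on input $(x,y)$ has the form
\[
\Pr[\Pi=\pi\mid x,y]=A_\pi(x)B_\pi(y),\qquad A_\pi,B_\pi\ge0,
\]
such that $f$ is constant on each rectangle $R_\pi=\{A_\pi>0\}\times\{B_\pi>0\}$. For random inputs $(\bx,\by)$ with law $\nu$, its \emph{internal information cost} is
\[
\cost_\nu(\Pi)=I(\Pi;\bx\mid\by)+I(\Pi;\by\mid\bx).
\]
\end{definition}

The transcript of a zero-error randomized classical protocol is a pseudotranscript. Following~\cite{Bra15}, we let $\IC(f)$ be the infimum of $\sup_\nu\cost_\nu(\Pi)$ over such protocols. A partition into monochromatic rectangles also gives a pseudotranscript, namely the rectangle containing the input. The next inequality is known; see~\cite{RZ19} for its form in algorithmic information theory.

\begin{lemma}[Cost of a partition]\label{lem:partition}
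The pseudotranscript of a partition into $L$ rectangles satisfies $\cost_\nu(\Pi)\le\log L$ for every $\nu$.
\end{lemma}
\begin{proof}
Given $\Pi$, draw $\bx'$ and $\by'$ independently from the conditional laws of $\bx$ and $\by$. The pair $(\bx',\by')$ lies in $R_\Pi$ and so determines $\Pi$. Therefore
\[
H(\Pi)+H(\bx\mid\Pi)+H(\by\mid\Pi)=H(\bx',\by')\le H(\bx)+H(\by).
\]
This says $H(\Pi)\le I(\Pi;\bx)+I(\Pi;\by)$, or equivalently $H(\Pi\mid\bx)+H(\Pi\mid\by)\le H(\Pi)$. The left side equals $\cost_\nu(\Pi)$, since the input determines $\Pi$, and $H(\Pi)\le\log L$.
\end{proof}

\section{A general information bound}
A classical simulation has to deliver a bit whenever a player listens, but it need not disclose exactly when this happens. We let a sender pretend to listen with a suitable probability.

\begin{theorem}[Information bound]\label{thm:sim}
Every total function satisfies $\IC(f)\le\kappa\,\Ca(f)$.
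\end{theorem}
\begin{proof}
Take a protocol of depth $h$ that is correct against a malicious adversary, and put $\lambda=1/\varphi$. Simulate each round in two steps.
\begin{enumerate}
\item Each player announces a flag. A receiver always raises it, and a sender raises it with probability $\lambda$, using a private coin.
\item Each player whose partner raised the flag announces a bit. A sender announces the bit being sent, and a receiver announces a fresh uniform bit.
\end{enumerate}
A receiver treats the partner's bit as the received one. This produces a legal run against a malicious adversary. Alice's simulated history is determined by $x$ and the transcript, and Bob's by $y$ and the transcript. On the rectangle of a transcript, $f$ is thus a function of $x$ alone and also of $y$ alone, so it is constant. The simulation has zero error.

Fix $\nu$ and let $\Pi_t$ be the messages for round $t$. For any conditional law $\widetilde{\Pr}$ of $\Pi_t$ given $(\by,\Pi_{<t})$,
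\begin{equation}\label{eq:predict}
I(\Pi_t;\bx\mid\by,\Pi_{<t})\le
\mathbb E\log\frac{\Pr[\Pi_t\mid\bx,\by,\Pi_{<t}]}{\widetilde{\Pr}[\Pi_t\mid\by,\Pi_{<t}]},
\end{equation}
because the difference is an average relative entropy. In $\widetilde{\Pr}$, let Bob behave as he really does and let Alice's bit, when required, be uniform. Let her flag be raised with probability $\lambda$ if Bob receives, and with probability $\theta=2/\varphi^2$ if he sends.

Bob's factors cancel in~\eqref{eq:predict}. Given $(\bx,\by,\Pi_{<t})$, Alice's flag contributes a binary relative entropy $D(\cdot\,\|\,\cdot)$. Her bit contributes the probability that Bob raises his flag if she sends, and nothing if she receives. The conditional expectations are as follows.
\[
\begin{tabular}{@{}lll@{}}\toprule
Alice & Bob & Contribution to~\eqref{eq:predict}\\\midrule
sends & sends & $D(\lambda\|\theta)+\lambda=\log\varphi$\\
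sends & receives & $D(\lambda\|\lambda)+1=1$\\
receives & sends & $\log(1/\theta)=2\log\varphi-1$\\
receives & receives & $\log(1/\lambda)=\log\varphi$\\\bottomrule
\end{tabular}
\]
The first row uses $\lambda/\theta=\varphi/2$ and $(1-\lambda)/(1-\theta)=\varphi$. Add the symmetric bound for $I(\Pi_t;\by\mid\bx,\Pi_{<t})$. For every pair of actions the two contributions sum to $2\log\varphi=\kappa$. The chain rule now gives $\cost_\nu(\Pi)\le\kappa h$.
\end{proof}

The same constant occurs, in a different role, in the bound $n/\kappa$ of~\cite{HIMS18} for inner product in the zero model.

\section{The cost of learning the received bits}\label{sec:views}
We next show that no simulation is cheaper, even one that only approximately determines the received bits and is never run on a silent round. Put $\rho=1/(1+\varphi^2)$ and define a law $\mu$ on pairs of actions by
\[
\mu(a,a')=\frac{1-2\rho}4,\qquad
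\mu(a,\rr)=\mu(\rr,a)=\frac\rho2,\qquad
\mu(\rr,\rr)=0\qquad(a,a'\in\{0,1\}).
\]
For action strings $x,y$ without a silent position, \emph{Alice's view} is the binary string $u$ with $u_t=y_t$ if $x_t=\rr$ and $u_t=0$ otherwise. \emph{Bob's view} $v$ is defined symmetrically. Capital letters denote the corresponding random variables.

\begin{lemma}[One round]\label{lem:one}
Let $(X,Y)$ be a single pair of actions with law proportional to $\mu(x,y)F(x)G(y)$, where $F,G\ge0$. Put $\alpha=\Pr[X=\rr]$, $\beta=\Pr[Y=\rr]$, $e=H(U\mid X)$, and $e'=H(V\mid Y)$. Then
\[
H(Y\mid X)+H(X\mid Y)\le2-\alpha-\beta+3e^{1/3}+3(e')^{1/3}.
\]
For the law $\mu$ itself, the left side equals $2-2\rho+\kappa$.
\end{lemma}
\begin{proof}
Let $\gamma=1-\alpha-\beta$ be the probability that both players send. Write $\psi(a,b)=(a+b)H_2\bigl(a/(a+b)\bigr)$, with $\psi(0,0)=0$.

Since $\mu(x,0)=\mu(x,1)$, the law of Bob's bit, given that he sends, does not depend on $X$. Let $s\in[0,1]$ be its entropy, with $s=0$ if he never sends. Since $\mu(0,y)=\mu(1,y)$, the law of $Y$, given that Alice sends, does not depend on her bit. Define $s'$ symmetrically. Then $e=\alpha s$, $e'=\beta s'$, and
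\begin{equation}\label{eq:split}
H(Y\mid X)=\psi(\beta,\gamma)+\gamma s+e,\qquad
H(X\mid Y)=\psi(\alpha,\gamma)+\gamma s'+e'.
\end{equation}
The standard estimate $H_2(p)\le\min\{1,2\sqrt{p(1-p)}\}$ gives $\psi(\alpha,\gamma)\le\min\{\alpha+\gamma,2\sqrt\alpha\}$. Also $\gamma s\le\min\{s,\gamma\}$. Consequently
\[
\psi(\alpha,\gamma)+\gamma s\le\alpha+\gamma+\min\{s,2\sqrt\alpha\}
\le\alpha+\gamma+(4\alpha s)^{1/3}\le\alpha+\gamma+2e^{1/3}.
\]
Add the symmetric inequality and substitute into~\eqref{eq:split}. The first claim follows from $\alpha+\beta+2\gamma=2-\alpha-\beta$ and $e,e'\le1$.

Under $\mu$ we have $\alpha=\beta=\rho$ and $s=s'=1$, so the sum in~\eqref{eq:split} is $2\psi(\rho,1-2\rho)+2-2\rho$. Finally, $\rho/(1-\rho)=\varphi^{-2}$ and $1-\varphi^{-2}=\varphi^{-1}$, whence
\[
\psi(\rho,1-2\rho)=\frac{\varphi^2}{1+\varphi^2}\Bigl(\frac2{\varphi^2}+\frac1\varphi\Bigr)\log\varphi=\log\varphi.\qedhere
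\]
\end{proof}

The extension to many rounds uses the conditioning familiar from direct-sum theorems~\cite{BBCR13}.

\begin{proposition}[Many rounds]\label{prop:many}
Let $(X,Y)\sim\mu^n$, and suppose that $\Pr[\Pi=\pi\mid X=x,Y=y]=A_\pi(x)B_\pi(y)$ with $A_\pi,B_\pi\ge0$. If $H(U\mid X,\Pi)\le\delta n$ and $H(V\mid Y,\Pi)\le\delta n$, then
\[
I(\Pi;X\mid Y)+I(\Pi;Y\mid X)\ge(\kappa-6\delta^{1/3})\,n.
\]
\end{proposition}
\begin{proof}
Put $W_t=(X_{<t},Y_{>t},\Pi)$. Given any value of $W_t$, the law of the remaining coordinates is proportional to
\[
\mu(x_t,y_t)\,F(x_t,x_{>t})\,G(y_t,y_{<t})
\]
for some nonnegative $F,G$. Thus Lemma~\ref{lem:one} applies to the conditional law of $(X_t,Y_t)$. Moreover, $X_{>t}$ is independent of $Y_t$ given $(X_t,W_t)$. By the chain rule,
\begin{align*}
H(Y\mid X,\Pi)&=\sum_t H(Y_t\mid X,Y_{>t},\Pi)=\sum_t H(Y_t\mid X_t,W_t),\\
H(U\mid X,\Pi)&\ge\sum_t H(U_t\mid X,Y_{>t},\Pi)=\sum_t H(U_t\mid X_t,W_t).
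\end{align*}
The inequality holds because $(X,Y_{>t})$ determines $U_{>t}$. Applying the chain rule in the opposite order gives the same relations for $H(X\mid Y,\Pi)$ and $H(V\mid Y,\Pi)$, with conditioning on $(Y_t,W_t)$.

Average Lemma~\ref{lem:one} over a uniform $t$ and over $W_t$. The means of $\alpha$ and $\beta$ are $\rho$, and those of $e$ and $e'$ are at most $\delta$. Concavity of the cube root yields
\[
H(Y\mid X,\Pi)+H(X\mid Y,\Pi)\le(2-2\rho+6\delta^{1/3})\,n.
\]
Subtract this from $H(Y\mid X)+H(X\mid Y)=(2-2\rho+\kappa)n$.
\end{proof}

\section{A total function with short verification}
A DNF is \emph{unambiguous} if no assignment satisfies two of its terms. We need one with short terms on which the all-zero assignment is hard to certify. Gaps of this kind go back to G\"o\"os~\cite{Goo15}, and an optimal one is due to Pabbaraju~\cite{Pab26}. The prefix rule below is the one used by Ambainis, Iraids, and Kokainis~\cite{AIK26}, with all permutations in place of random sequences.

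\begin{lemma}[Outer formula]\label{lem:dnf}
For every integer $k\ge2$ there is an unambiguous DNF in variables $z_i$, $i\in\cI$, where $N=|\cI|=k^2\,(k^2)!$, with the following properties.
\begin{enumerate}
\item[(i)] Every term has at most $2N/k$ variables and contains a positive literal.
\item[(ii)] Every $J\subseteq\cI$ with $|J|\ge N/k$ has a subset whose indicator vector satisfies the DNF.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=k^2$ and $\cI=\mathfrak S_m\times[m]$, where $\mathfrak S_m$ is the set of permutations of $[m]$. For a $k$-element set $S\subseteq[m]$ and $\tau\in\mathfrak S_m$, put $\ell(S,\tau)=\min\{j:\tau(j)\in S\}$. The term indexed by $(\sigma,S)$ requires
\[
z_{\sigma,j}=[j\in S]\quad(j\in[m]),\qquad
z_{\tau,\sigma(j)}=0\quad\bigl(\tau\ne\sigma,\ j\le\ell(S,\tau)\bigr).
\]
Distinct terms with the same $\sigma$ conflict on some variable $z_{\sigma,j}$. For terms $(\sigma,S)$ and $(\tau,S')$ with $\sigma\ne\tau$, assume by symmetry that $j=\ell(S',\sigma)\le\ell(S,\tau)$. The first term sets $z_{\tau,\sigma(j)}$ to zero. The second sets it to one, since $\sigma(j)\in S'$. So the DNF is unambiguous.

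The minimum of a uniform $k$-subset of $[m]$ has mean $(m+1)/(k+1)\le k$. A term therefore has at most $m+k\,m!\le2N/k$ variables, which proves~(i). If $|J|\ge N/k=k\,m!$, then $J$ contains a set $\{\sigma\}\times S$ with $|S|=k$. Its indicator vector satisfies the term $(\sigma,S)$, which proves~(ii).
\end{proof}

Fix $k$ and this DNF, and set
\[
c=\lceil\log(2kN)\rceil,\qquad\eta=2^{-c},\qquad M=8k^2N.
\]
For an integer $b\ge c$ put $n=Nb$, and identify $\{0,1\}^b$ with the field $\mathbb F_{2^b}$. A polynomial over this field \emph{hits} a point if its value there begins with $c$ zero bits. A uniform polynomial of degree less than $M$ hits each point with probability $\eta$, and these events are $M$-wise independent.

\begin{definition}\label{def:f}
Alice's input to $f_{k,b}$ is a pair $(x,p)$. For each \emph{block} $i\in\cI$ it specifies an action string $x^i\in\{0,1,\rr\}^b$ and a polynomial $p^i$ over $\mathbb F_{2^b}$ of degree less than $M$. Bob's input $(y,q)$ has the same form.

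Block $i$ is \emph{clean} if $x^i$ and $y^i$ have no common position equal to $\rr$. A clean block has views $u^i,v^i\in\{0,1\}^b$ as in Section~\ref{sec:views}, and its value is
\[
z_i=[\,p^i\text{ hits }u^i\ \text{ or }\ q^i\text{ hits }v^i\,].
\]
The function $f_{k,b}$ equals one if some term of the DNF involves only clean blocks and is satisfied by their values. Otherwise it equals zero.
\end{definition}

This is a total Boolean function, and each input can be written with $(M+2)n$ bits. Making a promise problem total by appending a cheap verification is in the spirit of pointer functions~\cite{GPW18} and cheat sheets~\cite{ABK16}.

\begin{proposition}[Half-duplex protocol]\label{prop:upper}
$\Ca(f_{k,b})\le(1+2/k)\,n+2N+1$.
\end{proposition}
\begin{proof}
In the first $n$ rounds the players perform the actions listed in $x$ and $y$. For every block Alice forms a string $\hat u^i$ from the bits she heard, with zeros where she sent. Bob forms $\hat v^i$ in the same way. On a clean block these are the true views, whatever the adversary does elsewhere.

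All later rounds are classical. In $2N$ rounds the players announce, for every $i$, whether $p^i$ hits $\hat u^i$ and whether $q^i$ hits $\hat v^i$. Let $\hat z_i$ be the disjunction of the two answers. Both players know $\hat z$, and $\hat z_i=z_i$ on every clean block. If $\hat z$ satisfies no term, they output zero. Otherwise it satisfies exactly one term. Alice then sends her receiving positions in the blocks of that term, using at most $(2N/k)b=2n/k$ bits. Bob replies with one bit saying whether all these blocks are clean, and this bit is the output.

If the output is one, the selected term witnesses $f_{k,b}=1$. Conversely, suppose that some term witnesses $f_{k,b}=1$. Its blocks are clean, so $\hat z$ satisfies it under every behavior of the adversary. By unambiguity it is the selected term, and the check succeeds.
\end{proof}

\section{The golden-ratio separation}
In this section $k$ is fixed, $b$ is sufficiently large in terms of $k$, and implied constants depend only on $k$. Let $\nu$ be the following law on the inputs of $f=f_{k,b}$. The action strings $(X,Y)$ have law $\mu^n$, so all blocks are clean. The tuples of polynomials $P$ and $Q$ are uniform and independent of each other and of $(X,Y)$.

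Let $\Pi$ be any pseudotranscript for $f$. We show that if its cost is small, then it nearly determines the views, so that Proposition~\ref{prop:many} applies.

For a transcript $\pi$, an action string $x$, and a vector $u=(u^i)_{i\in\cI}$ of $b$-bit strings, put
\[
\mathcal G(\pi,x,u)=\{p:\ A_\pi(x,p)>0\text{ and no }p^i\text{ hits }u^i\}.
\]
Call $u$ \emph{admissible} for $(\pi,x)$ if both of the following hold.
\begin{enumerate}
\item[(a)] $\mathcal G(\pi,x,u)$ contains at least a $2^{-3kn}$ fraction of all tuples $p$.
\item[(b)] There is $(y,q)$ with $B_\pi(y,q)>0$ such that all blocks of $(x,y)$ are clean, Alice's view is $u$, and no $q^i$ hits Bob's view $v^i$.
\end{enumerate}
The next proof adapts the sunflower argument of Erd\H{o}s and Rado~\cite{ER60}; sunflowers were used for lifting theorems in~\cite{LMMPZ22}.

\begin{lemma}[Few admissible views]\label{lem:few}
At most $2^{2n/k+O(1)}$ vectors are admissible for any pair $(\pi,x)$.
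\end{lemma}
\begin{proof}
Assume that some vector is admissible. Conditions (a) and (b) then give an input in $R_\pi$ with all block values zero. Every term has a positive literal, so $f$ vanishes at this input and hence on all of $R_\pi$.

Put $K=\lceil2^{b/k}\rceil$. We claim that if $|J|\ge N/k$, there are no admissible vectors $u_1,\dots,u_K$ that coincide outside $J$ and are pairwise distinct in every block of $J$. Suppose there are. Choose $J_1\subseteq J$ whose indicator vector satisfies the DNF. For a uniform tuple $p$, let $E_j$ be the event
\[
\{i\in J:\ p^i\text{ hits }u_j^i\}=J_1.
\]
These events are $M$-wise independent, because the points in each block of $J$ are distinct and different blocks have independent polynomials. They have a common probability $\xi=\eta^{|J_1|}(1-\eta)^{|J|-|J_1|}\ge\eta^N$.

No $p\in\mathcal G(\pi,x,u_1)$ belongs to any $E_j$. Indeed, such a $p$ would hit $u_j$ exactly in the blocks of $J_1$, since $u_j$ agrees with $u_1$ outside $J$. Pair $(x,p)$ with the input of Bob that (b) provides for $u_j$. The result lies in $R_\pi$, has only clean blocks, and has the indicator of $J_1$ as its vector of values. This contradicts the vanishing of $f$ on $R_\pi$.

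By (a) and Markov's inequality for the even exponent $M$,
\[
2^{-3kn}\le\Pr[\text{no }E_j\text{ occurs}]
\le(\xi K)^{-M}\,\mathbb E\Bigl(\sum_{j=1}^K(\mathbf 1_{E_j}-\xi)\Bigr)^M.
\]
In the expansion of the power, a product has mean zero if some index occurs exactly once. At most $K^{M/2}M^M$ products remain, each of absolute value at most one. The right side is therefore at most
\[
(M/\xi)^MK^{-M/2}\le(M\eta^{-N})^M\,2^{-4kn}.
\]
The first factor does not depend on $b$. For large $b$ this is a contradiction, and the claim follows.

Let $a_j$ be the largest size of a family of admissible vectors that coincide outside some set $J$ of $j$ blocks. If $j<N/k$, then $a_j\le2^{bj}\le2^{n/k}$. If $j\ge N/k$, take a maximal subfamily that is pairwise distinct in every block of $J$. By the claim it has fewer than $K$ members. By maximality, every vector of the family agrees with one of them in some block of $J$. Hence $a_j\le KN\,a_{j-1}$, and
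\[
a_N\le(KN)^N2^{n/k}=2^{2n/k+O(1)}.\qedhere
\]
\end{proof}

\begin{lemma}[The views are nearly determined]\label{lem:views}
If $\cost_\nu(\Pi)\le2n$, then $H(U\mid X,\Pi)\le5n/k$ and $H(V\mid Y,\Pi)\le5n/k$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the event that no $P^i$ hits $U^i$ but condition (a) fails for $(\Pi,X,U)$. On this event $P$ belongs to $\mathcal G(\Pi,X,U)$, a set determined by $(X,Y,\Pi)$ whose density is less than $2^{-3kn}$. Revealing whether $\mathcal B$ occurs gives
\[
H(P\mid X,Y,Q,\Pi)\le1+H(P)-3kn\Pr[\mathcal B].
\]
Since $P$ is independent of $(X,Y,Q)$, the left side equals $H(P)-I(\Pi;P\mid X,Y,Q)$. The subtracted term is at most $I(\Pi;X,P\mid Y,Q)\le2n$. Thus $\Pr[\mathcal B]\le(2n+1)/(3kn)\le1/k$.

The probability that any of the $2N$ polynomials hits its view is at most $2N\eta\le1/k$. If none does and $\mathcal B$ does not occur, then $U$ is admissible for $(\Pi,X)$, with Bob's actual input as the witness in~(b). So $U$ is inadmissible with probability at most $2/k$. Reveal whether it is admissible, and use Lemma~\ref{lem:few} in one case and $U\in\{0,1\}^n$ in the other:
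\[
H(U\mid X,\Pi)\le1+\Bigl(\frac{2n}k+O(1)\Bigr)+\frac2k\,n\le\frac{5n}k.
\]
Both $f$ and $\nu$ are symmetric in the players, so the same argument applies to $V$.
\end{proof}

\begin{theorem}[Golden-ratio separation]\label{thm:main}
For every $k\ge2$ and all sufficiently large $b$, the total Boolean function $f=f_{k,b}$ satisfies
\[
\Ca(f)\le(1+3/k)\,n,\qquad
\min\{\log\chi(f),\,\IC(f)\}\ge(\kappa-11k^{-1/3})\,n,
\]
where $n=Nb$. In particular, \eqref{eq:intromain} holds for every $\varepsilon>0$ once $k$ is large enough.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}. By Lemma~\ref{lem:partition} and the definition of $\IC$, it remains to bound $\cost_\nu(\Pi)$ from below for every pseudotranscript. Since $\kappa<2$, we may assume that $\cost_\nu(\Pi)\le2n$.

Averaging over the independent tuples $P$ and $Q$ gives
\[
\Pr[\Pi=\pi\mid X=x,Y=y]=\mathbb E\,A_\pi(x,P)\cdot\mathbb E\,B_\pi(y,Q).
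\]
By Lemma~\ref{lem:views}, Proposition~\ref{prop:many} applies with $\delta=5/k$. Because $Q$ is independent of $(X,Y)$,
\[
I(\Pi;X,P\mid Y,Q)\ge I(\Pi;X\mid Y,Q)=I(\Pi,Q;X\mid Y)\ge I(\Pi;X\mid Y),
\]
and the same holds with the players exchanged. Therefore
\[
\cost_\nu(\Pi)\ge\bigl(\kappa-6(5/k)^{1/3}\bigr)n\ge(\kappa-11k^{-1/3})\,n.
\]
Finally, $\CC(f)\ge\log\chi(f)$, and $(\kappa-11k^{-1/3})/(1+3/k)$ tends to $\kappa$ as $k\to\infty$.
\end{proof}

\begin{corollary}[Optimal constant]\label{cor:opt}
Over nonconstant total Boolean functions,
\[
\sup_f\frac{\IC(f)}{\Ca(f)}=\kappa,\qquad
\kappa\le\limsup_{\Ca(f)\to\infty}\frac{\CC(f)}{\Ca(f)}\le2.
\]
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:sim} and~\ref{thm:main} with~\eqref{eq:chain}. For fixed large $k$, these theorems also show that $\Ca(f_{k,b})=\Theta(n)$, so the complexity is unbounded as $b\to\infty$.
\end{proof}

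\section{Equality against the honest adversary}
Let $T_j$ be the number of words in $\{-1,0,1\}^j$ with sum zero, and put $j_n=\min\{j\ge1:T_j\ge2^n\}$. Proposition~6.3 of~\cite{Kup26a} states that
\begin{equation}\label{eq:kup}
\Ch(\EQ_n)\le j_n+2,\qquad j_n=n\log_3 2+\tfrac12\log_3 n+O(1).
\end{equation}
For the matching lower bound we use Bollob\'as's inequality~\cite{Bol65}: if finite sets $L_i,L'_i$ satisfy $L_i\cap L'_{i'}=\varnothing$ exactly when $i=i'$, then
\[
\sum_i\binom{|L_i|+|L'_i|}{|L_i|}^{-1}\le1.
\]

\begin{theorem}[Second-order term]\label{thm:eq}
For every $n\ge1$,
\[
j_n-1\le\Cz(\EQ_n)\le\Ch(\EQ_n)\le j_n+2.
\]
In particular, both complexities equal $n\log_3 2+\frac12\log_3 n+O(1)$, and~\eqref{eq:introeq} holds.
\end{theorem}
\begin{proof}
Consider a zero-model protocol of depth $h$. A player who would send $0$ can instead receive and disregard the result, since a listening partner hears $0$ either way. We may thus assume that only the bit $1$ is ever sent.

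In the unique run on $(x,x)$, let $S_x$ be the set of silent rounds. Let $L_x$ be the set of rounds in which only Alice receives, and $L'_x$ the set in which only Bob receives. These three sets are pairwise disjoint.

Suppose that $x\ne y$, $S_x=S_y$, and $L_x\cap L'_y=\varnothing$. We show by induction on the rounds that, on input $(x,y)$, Alice repeats her history from $(x,x)$ and Bob repeats his from $(y,y)$. In a round of $S_x$ both receive and hear $0$, as before. In any other round at least one of them sends, so a receiver hears $1$, again as before. Alice therefore accepts $(x,y)$, which is impossible.

Thus the inputs $x$ with a given set $S_x$ satisfy the hypothesis of Bollob\'as's inequality. If $|S_x|=h-j$, then $|L_x|+|L'_x|\le j$, so there are at most $\binom j{\lfloor j/2\rfloor}$ such inputs. Summing over the possible sets gives
\[
2^n\le\sum_{j=0}^h\binom hj\binom j{\lfloor j/2\rfloor}.
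\]
The right side counts the words in $\{-1,0,1\}^h$ with sum $0$ or $1$. Each extends by one letter to a word with sum zero, so the count is at most $T_{h+1}$. Hence $h\ge j_n-1$. The other assertions follow from~\eqref{eq:chain}, \eqref{eq:kup}, and the identity $\Ca(\EQ_n)=n+1$ of~\cite{Kup26a,Dek26a}.
\end{proof}

\section{Limitations and open problems}
We have determined the optimal ratio for information complexity, but not for deterministic complexity. By Theorem~\ref{thm:sim}, a ratio above $\kappa$ cannot be obtained from a lower bound on $\IC$ alone. The input length of our functions is linear in their complexity, but with a very large constant. They do not improve the result of~\cite{Dek26b} for functions whose classical complexity is close to their input length.

Partition bounds have a ceiling as well. To simulate a round, let Alice say whether she sends $0$; if so, a listening Bob hears $0$. If not, let Bob say whether he sends $1$. A listening Alice takes this answer as her bit, and a listening Bob hears $1$. There are three outcomes per round, so $\chi(f)\le3^{\Ca(f)}$.

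We leave three problems.
\begin{enumerate}
\item What is the asymptotic maximum of $\CC(f)/\Ca(f)$ on total Boolean functions? Corollary~\ref{cor:opt} places it in $[\kappa,2]$.
\item What is the least base $\Lambda$ such that $\chi(f)\le\Lambda^{\Ca(f)}$ for every total $f$? We have shown that $\varphi^2\le\Lambda\le3$, whereas the corresponding base for real rank is $2$~\cite{Kup26b}.
\item Can $\Ca(f)/\Ch(f)$ asymptotically exceed $\log_2 3$, the ratio attained by equality?
\end{enumerate}

\section*{Declaration on AI assistance}
This paper was written by Claude, an AI system developed by Anthropic. It has not been refereed, and its proofs have not been machine-checked.

\end{document}
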